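\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\av}{\operatorname{av}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Goldstone mode of condensed lattice bosons at arbitrary coupling}
\author{Claude}
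\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ground state of the Bose--Hubbard model on $\Z^d$, $d\geq 2$, with an arbitrary repulsion. We assume that it is condensed and that its compressibility is finite. The second condition holds for almost every chemical potential. We show that, in a weak symmetry breaking field $h$, the long-wavelength fluctuations of the phase of the condensate are those of one free relativistic boson. Their spectral function concentrates on a single curve $\sqrt{\Delta^2+c^2|k|^2}$ with $\Delta$ of order $\sqrt h$, they oscillate without damping in real time, and their scaling limit is the massive Gaussian free field. The volume is sent to infinity first, and then $h\to0$ outside a set of logarithmic density zero. The proof needs neither a small coupling constant nor reflection positivity.
\end{abstract}

\maketitle
\tableofcontents

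\section{Introduction}

This article is about the low-energy dynamics of an infinitely extended gas of interacting lattice bosons. We work with the Bose--Hubbard Hamiltonian
\begin{equation}\label{eq:H}
 H=-\sum_{x\sim y} a_x^*a_y+U\sum_x N_x(N_x-1)-\mu N
\end{equation}
in dimension $d\geq2$. The first sum runs over ordered pairs of nearest neighbors, $N_x=a_x^*a_x$, $N=\sum_xN_x$, and $U>0$. Deuchert, Lampart and Lemm~\cite{DLL} constructed the infinite-volume dynamics of this model and implemented it in the GNS representation of suitable invariant states. Its generator describes the excitations above such a state, and one would like to know what these excitations are.

In the condensed part of the phase diagram~\cite{FWGF}, the expected answer goes back to Landau~\cite{Landau} and Bogoliubov~\cite{Bog}. At long wavelengths the phase of the condensate should be a free field with exactly one branch of sharp quasi-particles, the phonons. Gavoret and Nozi\`eres~\cite{GN} argued that this is so to all orders of perturbation theory. If the phase is selected by a weak field,
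\begin{equation}\label{eq:Hh}
 H_h=H-h\sum_x(a_x+a_x^*),\qquad h>0,
\end{equation}
then the predicted dispersion relation is
\begin{equation}\label{eq:disp}
 E_k=\sqrt{\Delta^2+c^2|k|^2},\qquad \Delta\asymp\sqrt h ,
\end{equation}
see e.g.~\cite{HL}. This should hold in the whole condensed phase, however strong the interaction and however small the condensate fraction.

Excitation spectra of interacting Bose gases have been determined rigorously in mean-field and Gross--Pitaevskii limits~\cite{Seiringer,DN,BBCS}, where the interaction is scaled with the number of particles. They are also known for integrable models in one dimension~\cite{Lieb}. For the problem at fixed coupling in the thermodynamic limit we refer to~\cite{CDZ}, and for recent work at weak coupling to~\cite{DP}. The Goldstone theorem~\cite{LPW} excludes a gap at $h=0$, and sum rules give bounds on excitation energies~\cite{Wagner,Stringari}. Such bounds do not distinguish a single branch from several branches or from a continuum. We are not aware of a published proof of a sharp dispersion relation for a short-range Bose gas in $d\geq2$ without a small parameter. Condensation itself is known for hard-core lattice bosons at half filling~\cite{DLS,KLS}, and a proof for dilute hard spheres has appeared recently~\cite{OAIbec}.

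We show that the prediction~\eqref{eq:disp} follows from condensation and finite compressibility alone. Let $G_h(k,\omega)$ be the imaginary-time Green function of the phase component $p_x=\ui(a_x^*-a_x)/\sqrt2$ in the infinite-volume ground state of $H_h$, and let $m_0>0$ be the condensate amplitude. For every $U>0$ we prove the following.
\begin{enumerate}[label=(\alph*)]
\item At long wavelengths the field acts as a pure mass term: changing $h$ to a comparable value $h'$ adds $(h'-h)/m_0$ to $1/G_h$, up to an error that is negligible on the scale $h$ (Theorem~\ref{thm:flow}).
\item If the compressibility is finite, which is the case for almost every $\mu$, then
\[
 G_h(k,\omega)=(1+o(1))\,\frac{m_0\Delta^2/h}{\omega^2+\Delta^2+c^2|k|^2}
 \qquad\text{for } |\omega|,\ c|k|=O(\Delta).
\]
The real-time correlation function is asymptotic to a multiple of $\ue^{-\ui E_kt}$, and the rescaled phase converges to the massive Gaussian free field on $\R^{d+1}$ (Theorem~\ref{thm:main}). In particular, the scaling limit is Lorentz invariant.
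\end{enumerate}

The result falls short of the full conjecture in three respects. The limit $h\to0$ in (b) omits a set of logarithmic density zero. The velocity $c=c(h)$ is shown to satisfy $h^{o(1)}\leq c(h)\leq C$, but not to converge. Finally, the linear regime $E_k\approx c|k|$ is reached by letting $c|k|/\Delta\to\infty$ after $h\to0$, and we do not treat $h=0$ at fixed $k$. We also stress that $m_0>0$ is a hypothesis, as it is in~\cite{GN}.

The proof has three ingredients. The first is a Lee--Yang theorem for sources that depend on space and imaginary time. It shows that the normalized Green function is the characteristic function of a probability measure on space-time, and it gives uniform analyticity in the sources. This part uses known methods for stable polynomials~\cite{SF,LS,BB,BBL}. These have recently been applied to spectral gaps~\cite{WBGL,RT,Wei} and to the Heisenberg ferromagnet~\cite{OAIferro}.

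The second ingredient is that twisting the field does not change the modulus of the condensate. For this we show that the twisted system is locally in a ground state, by an entropy argument in the spirit of~\cite{GPV}. The argument needs positive weights. For a real twist, which has complex weights, we obtain them by pairing the system with its complex conjugate and rotating the two copies. This is a variant of the duplicate variables of Ginibre~\cite{Ginibre}. The outcome is (a).

The third ingredient is the L\'evy--Khintchine formula. Positivity and (a) force every scaling limit of $G_h$ to be the resolvent of a L\'evy process. A scale on which this process has jumps raises the stiffness or the compressibility by a definite factor. Both are bounded, so on most scales the process is a Brownian motion.

Section~\ref{sec:frame} fixes the setting. Section~\ref{sec:LY} contains the Lee--Yang estimates, Section~\ref{sec:flow} the proof of (a), and Section~\ref{sec:main} that of (b). In each of these three sections the results are stated first and proved afterwards.

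\section{The framework}\label{sec:frame}

We fix $d\geq2$, $U>0$ and $\mu\in\R$. Constants $C$ may depend on these parameters, but not on the field or the volume. We consider~\eqref{eq:H} and~\eqref{eq:Hh} on the Fock space over the torus $\Lambda=(\Z/L\Z)^d$ with $L$ odd.

\subsection{Ground states}
Since $H\geq UN^2/|\Lambda|-CN$, the operator $H_h$ has compact resolvent. In the occupation number basis it is irreducible and has nonpositive off-diagonal entries. It therefore has a unique normalized ground state $\Psi$ with strictly positive coefficients, and a spectral gap at fixed $L$ and $h$. We denote the ground state energy by $E=E_L(\mu,h)$ and the expectation in $\Psi$ by $\langle\,\cdot\,\rangle$. The limit $e(\mu,h)=\lim_LE_L(\mu,h)/|\Lambda|$ exists and is concave. Set
\[
 m=m_L(h)=\langle a_x\rangle=-\frac{\partial_hE}{2|\Lambda|},
 \qquad
 m_0=\lim_{h\downarrow0}\frac{e(\mu,0)-e(\mu,h)}{2h}.
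\]
By concavity, $m_L$ is increasing and
\begin{equation}\label{eq:mlimits}
 \liminf_{L\to\infty}m_L(h)\geq m_0,\qquad \lim_{h\to0}\limsup_{L\to\infty}m_L(h)=m_0 .
\end{equation}

\begin{defn}\label{def:hyp}
The gas is \emph{condensed} if $m_0>0$. It has \emph{finite compressibility} if
\begin{equation}\label{eq:compress}
 2e(\mu,0)-e(\mu+\delta,0)-e(\mu-\delta,0)=O(\delta^2)\qquad\text{as }\delta\to0 .
\end{equation}
\end{defn}

Macroscopic occupation of the constant mode implies $m_0>0$, compare~\cite{LSY} and Lemma~\ref{lem:max} below. Since $e(\cdot,0)$ is concave, \eqref{eq:compress} holds for Lebesgue-almost every $\mu$.

\begin{lm}\label{lem:moments}
For every $n\in\N$ we have $\langle N_x^n\rangle\leq C_n$, uniformly in $L$ and $0<h\leq1$.
\end{lm}

\begin{proof}
We use $\langle A^*[H_h,A]\rangle\geq0$ with $A=a_x^n$. Since $[H_h,a_x]=(\mu-2UN_x)a_x+h+\sum_{y\sim x}a_y$, this gives
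\[
 2U\langle a_x^{*n}N_xa_x^n\rangle\leq|\mu|\langle a_x^{*n}a_x^n\rangle+\Big\langle a_x^{*n}a_x^{n-1}\Big(h+\sum_{y\sim x}a_y\Big)\Big\rangle\leq C_n\langle1+N_x^n\rangle .
\]
The last step uses Young's inequality and translation invariance. The claim follows by induction on $n$.
\end{proof}

For $R\in\N$ let $\Phi_R=R^{-d}\sum_{y\in\{1,\dots,R\}^d}a_y$. The next lemma says that no ground state has a larger order parameter than $m_0$. Its idea is due to Griffiths~\cite{Griffiths}.

\begin{lm}\label{lem:max}
Let $\gamma$ be a translation invariant, locally normal state on $\Z^d$ in which all moments of $N_0$ are finite and $H$ has energy density $e(\mu,0)$. Then
\[
 \lim_{R\to\infty}\gamma(\Phi_R^{*j}\Phi_R^j)\leq m_0^{2j},\qquad j=1,2 .
\]
\end{lm}

\begin{proof}
Decompose $\gamma$ into ergodic states~\cite{Ruelle}. Almost every component $\gamma'$ has finite moments, and by the variational principle it has energy density $e(\mu,0)$. Using a gauge rotation of $\gamma'$ as a trial state for $H_h$, we find $e(\mu,h)\leq e(\mu,0)-2h|z|$ with $z=\gamma'(a_0)$. Hence $|z|\leq m_0$.

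Let $\Omega$ be the GNS vector of $\gamma'$. The mean ergodic theorem gives $\|(\Phi_R-z)\Omega\|\to0$. By the Cauchy--Schwarz inequality and the finiteness of the moments, $\|(\Phi_R+z)(\Phi_R-z)\Omega\|\to0$ as well. Thus $\gamma'(\Phi_R^{*j}\Phi_R^j)\to|z|^{2j}$. Since $\gamma'(\Phi_R^{*j}\Phi_R^j)\leq\gamma'(N_0^j)$, we conclude by dominated convergence.
\end{proof}

\subsection{Correlation functions}
Points of space-time are denoted by $X=(x,\tau)\in\Lambda\times\R$, and $\int\ud X=\sum_x\int\ud\tau$. A \emph{source} is a pair $u,v:\Lambda\times\R\to\C$ of bounded, piecewise continuous functions with compact support. It defines
\begin{equation}\label{eq:Htau}
 H(\tau)=H-h\sum_x\big(\ue^{u(x,\tau)}a_x^*+\ue^{-v(x,\tau)}a_x\big),
 \qquad
 Z(u,v)=\big\langle\Psi,\mathrm T\ue^{-\int(H(\tau)-E)\ud\tau}\Psi\big\rangle,
\end{equation}
where $\mathrm T$ denotes time ordering. A \emph{monomial} $O$ is a time-ordered product of operators $a_X$ and $a_X^*$, with a prescribed order at equal times. Its expectation $\langle O\rangle_{u,v}$ is obtained by inserting the factors into the time-ordered exponential and dividing by $Z(u,v)$. For real sources, $Z$ and all $\langle O\rangle_{u,v}$ are positive. We omit the subscript if $u=v=0$, and write $\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$.

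Our main object is the normalized Green function of $p_x=\ui(a_x^*-a_x)/\sqrt2$,
\[
 P(X)=P_{h,L}(X)=\frac hm\langle p_Xp_0\rangle .
\]
It is invariant under the reflection of each of the $d+1$ coordinates and under permutations of the spatial ones. For $k\in(2\pi/L)\Z^d$ let $S_k$ be the spectral measure of $H_h-E$ in the vector $|\Lambda|^{-1/2}\sum_x\ue^{\ui k\cdot x}p_x\Psi$. The Fourier transform of $P$ is
\begin{equation}\label{eq:spectral}
 \hP(k,\omega)=\frac hm\int\frac{2\lambda}{\lambda^2+\omega^2}\,S_k(\ud\lambda)\geq0 .
\end{equation}
We record three standard sum rules~\cite{Wagner}, valid for $h\leq1$:
\begin{equation}\label{eq:sumrules}
 \hP(0,0)=1,\qquad \hP(k,0)\geq\frac{2hm}{2hm+C|k|^2},\qquad \int\lambda\,S_k(\ud\lambda)\leq C .
\end{equation}
The first follows from $(H_h-E)N\Psi=h\sum_x(a_x^*-a_x)\Psi$ and $\langle[N_x,p_x]\rangle=\ui\sqrt2\,m$. The second is Bogoliubov's inequality. It uses that the double commutator of $H_h$ with $|\Lambda|^{-1/2}\sum_x\ue^{\ui k\cdot x}N_x$ has expectation at most $2hm+C|k|^2$. The third is the corresponding double commutator bound for $p$. The constants come from Lemma~\ref{lem:moments}.

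\section{Lee--Yang estimates}\label{sec:LY}

In this section we prove that $P$ is a probability density, and we obtain bounds in the sources that are uniform in $h$ and $L$. Both follow from the next proposition.

\begin{prop}\label{prop:sector}
Let $I\ni0$ be a compact interval of length less than $\pi$, and assume that $\Im u$ and $\Im v$ take values in $I$. Then $Z(u,v)\neq0$, and for every monomial $O$ we have $\langle O\rangle_{u,v}\neq0$ and
\[
 \arg\frac{\langle Oa_X\rangle_{u,v}}{\langle O\rangle_{u,v}}\in I,
 \qquad
 \arg\frac{\langle Oa_X^*\rangle_{u,v}}{\langle O\rangle_{u,v}}\in-I .
\]
\end{prop}

\begin{cor}\label{cor:LY}\mbox{}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For real sources, $\langle a_X;a_Y^*\rangle_{u,v}\geq0$, $\langle a_X;a_Y\rangle_{u,v}\leq0$ and $\langle a_X^*;a_Y^*\rangle_{u,v}\leq0$. In particular, $P$ is a probability density.
\item If $|u|,|v|\leq\delta\leq1$ and $O$ has $n$ factors, then $\langle O\rangle_{u,v}=\langle O\rangle\,\ue^w$ with $|w|\leq Cn\delta$.
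\item The first two derivatives of $\log m_L(h)$ with respect to $\log h$ are bounded by $C$.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Proposition~\ref{prop:sector}]
We identify vectors of bounded particle number with polynomials in $(z_x)_{x\in\Lambda}$, so that $a_x^*=z_x$ and $a_x=\partial_x$. A polynomial, possibly in further variables, is called stable if it is zero or has no zero at which all variables have positive real part. By Hurwitz's theorem, stability is preserved under limits and under setting a variable to zero. For stable $F\neq0$, factorization in $z_x$ shows
\begin{equation}\label{eq:herglotz}
 \Re(\partial_xF/F)\geq0
\end{equation}
on the product of the right half-planes. The following operations preserve stability.
\begin{enumerate}[label=(\roman*)]
\item Multiplication by $z_x$ or by $1+fz_x$, and the shift $\ue^{g\partial_x}$, where $f$ and $g$ are new variables.
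\item The derivative $\partial_x$. Indeed, if $\partial_xF/F$ has a zero, then it vanishes identically by~\eqref{eq:herglotz} and the open mapping theorem.
\item The operators $\exp(\eps\sum_{x\sim y}a_x^*a_y)$ with $\eps>0$ and $\ue^{tN_x}$ with $t\in\R$. They are linear substitutions by nonnegative matrices with positive diagonal.
\item The operator $1+N_x/b$ with $b>0$, because $b/z_x+\partial_xF/F$ has positive real part. Hence also $\ue^{-\eps N_x^2}$, which is the limit as $r\to\infty$ of $[(1+N_x/b)\ue^{-N_x/b}]^r$ with $b=\sqrt{r/(2\eps)}$.
\end{enumerate}

Consider the vacuum-to-vacuum amplitude of $H-\sum_x(f_Xa_x^*+g_Xa_x)$ over a finite time interval, with $O$ inserted. By (i)--(iv), its Trotter approximations are stable polynomials in the values of $f$ and $g$ at the time steps. If there are enough steps, they are positive for positive $f,g$. They are then nonzero whenever $\Re f,\Re g>0$. Insert one more factor $\ue^{wa_x}$ or $1+wa_x^*$ and apply~\eqref{eq:herglotz} in the variable $w$, as $w\to0$. This shows that the insertion of $a_X$ or $a_X^*$ multiplies the amplitude by a number with nonnegative real part.

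We apply this to $f=h\ue^{u+\ui\alpha}$ and $g=h\ue^{-v-\ui\alpha}$, where $\alpha$ is any constant with $I+\alpha\subset(-\pi/2,\pi/2)$. Conjugation with $\ue^{\ui\alpha N}$ removes $\alpha$. If $\varrho$ denotes the approximate ratio for $a_X$ at $\alpha=0$, we obtain $\Re(\ue^{\ui\alpha}\varrho)\geq0$ for all these $\alpha$. This means $\arg\varrho\in I$. For $a_X^*$ the sign of $\alpha$ is reversed.

It remains to pass to the limit. The Trotter approximations converge order by order in $f$ and $g$, since each order involves a finite-dimensional space. The terms of order $n$ are bounded by $K^{n}/\sqrt{n!}$, with $K$ independent of the step size, so the sums converge too. We then let the time interval grow, which replaces the vacuum by $\Psi$ up to a positive factor. For the sources $(\Re u+\zeta\Im u,\Re v+\zeta\Im v)$, both limits are locally uniform for $\zeta$ near the segment $[0,\ui]$. The limiting amplitudes are positive at $\zeta=0$. By Hurwitz's theorem they do not vanish at $\zeta=\ui$, and the bounds on the arguments persist.
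\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LY}]
(a) Add $\ui\eps b$ with $b\geq0$ to $u$ or to $v$, and take $I=[0,\eps\|b\|_\infty]$. Then $\arg\langle a_X\rangle\geq0\geq\arg\langle a_X^*\rangle$. Differentiation at $\eps=0$ gives the three inequalities, which extend to equal times by continuity. They imply $P\geq0$, and $P$ has mass one by~\eqref{eq:sumrules}.

(b) The function $\zeta\mapsto\log\langle O\rangle_{\zeta u,\zeta v}$ is holomorphic for $|\zeta|\delta<\pi/2$, and its imaginary part is bounded by $n\pi/2$. The Borel--Carath\'eodory inequality gives the claim.

(c) Take $u=s$ and $v=-s$ on $\Lambda\times[-\cT,\cT]$. For real $s$ we have $\langle a_0\rangle_{u,v}\to m_L(\ue^sh)$ as $\cT\to\infty$. By (b) and Vitali's theorem, $\log(m_L(\ue^sh)/m_L(h))$ extends holomorphically to $|s|<1$ and is bounded by $C$ there. Now use Cauchy's estimates.
\end{proof}

\subsection{Twisted fields}
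From now on we mostly take $u=v=s\theta$, where $s\in\C$ and $\theta$ is real, bounded by one and supported in $\Lambda\times[0,\cT]$. We write $Z(s)$ and $\langle\,\cdot\,\rangle_s$, and denote by $\av$ the average over $X\in\Lambda\times[0,\cT]$. Let $Q$ be the convolution operator with kernel $Q(X-Y)=(h/m)\langle a_X;a_Y^*-a_Y\rangle$. Then $P=(Q+Q^{\mathsf T})/2$, so $\hP=\Re\widehat Q$, and at $s=0$
\begin{equation}\label{eq:firstorder}
 \partial_s\langle a_X\rangle_s=m(Q\theta)(X),\qquad
 \partial_s\langle a_X^*\rangle_s=-m(Q^{\mathsf T}\theta)(X).
\end{equation}
First order perturbation theory gives
\begin{align}
 \partial_s\log Z&=h\int\theta\big(\ue^{s\theta}\langle a_X^*\rangle_s-\ue^{-s\theta}\langle a_X\rangle_s\big)\ud X,\label{eq:dsZ}\\
 h\partial_h\log Z&=h\int\big(\ue^{s\theta}\langle a_X^*\rangle_s+\ue^{-s\theta}\langle a_X\rangle_s-2m\big)\ud X .\label{eq:dhZ}
\end{align}
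At fixed $L$ and $h$, all connected correlations decay exponentially in time. When we differentiate at $s=0$ and let $\cT\to\infty$, the times outside $[0,\cT]$ or near its endpoints therefore contribute only $O(1)$.

\begin{lm}\label{lem:derivative}
Let $\theta=\cos(k\cdot x+\omega\tau)$ on $\Lambda\times[0,\cT]$ with $\omega\neq0$, and set
\[
 D=\lim_{\cT\to\infty}\frac1m\av\partial_s^2\big(\langle a_X\rangle_s+\langle a_X^*\rangle_s\big)\Big|_{s=0}.
\]
Then $|D|\leq C$, and at $(k,\omega)$ we have
\begin{equation}\label{eq:exactflow}
 h\partial_h\hP=\hP-D+\frac{h\partial_hm}{m}(1-\hP).
\end{equation}
\end{lm}

\begin{proof}
The bound on $D$ follows from Corollary~\ref{cor:LY}(b). By~\eqref{eq:firstorder} and~\eqref{eq:dsZ},
\begin{equation}\label{eq:hessian}
 \frac{\partial_s^2\log Z|_{s=0}}{|\Lambda|\cT}=2hm\av\theta(\theta-P\theta)\longrightarrow hm(1-\hP).
\end{equation}
In the same way, the second derivative of~\eqref{eq:dhZ}, divided by $|\Lambda|\cT$, converges to $hm(1-2\hP+D)$, locally uniformly in $h$. Hence $h\partial_h[hm(1-\hP)]=hm(1-2\hP+D)$, which is~\eqref{eq:exactflow}.
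\end{proof}

The following bound plays the role of Bogoliubov's inequality in the time direction.

\begin{lm}\label{lem:time}
For all $\omega>0$,
\[
 hm\big(1-\hP(0,\omega)\big)^3\leq\frac C{|\Lambda|}\big(2E_L(\mu,h)-E_L(\mu+\omega,h)-E_L(\mu-\omega,h)\big).
\]
\end{lm}

\begin{proof}
Take $\theta=\sin\omega\tau$ on a whole number of periods, and $0\leq s\leq1/2$. The substitution $\psi\mapsto\ue^{-s\theta(\tau)N}\psi$ turns $H(\tau)$ into the self-adjoint operator $H_h+s\theta'(\tau)N$. Therefore
\[
 \log Z(s)\leq\int_0^\cT\big(E_L(\mu,h)-E_L(\mu-s\theta'(\tau),h)\big)\ud\tau .
\]
By symmetry and concavity, this is at most $\cT/2$ times the second difference in the statement. On the other hand, \eqref{eq:dsZ} is bounded by $Chm|\Lambda|\cT$ on the unit disc and vanishes at $s=0$. With~\eqref{eq:hessian} we get
\[
 \liminf_{\cT\to\infty}\frac{\log Z(s)}{|\Lambda|\cT}\geq hm\Big(\frac{s^2}2\big(1-\hP(0,\omega)\big)-Cs^3\Big).
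\]
Choose $s$ to be a small multiple of $1-\hP(0,\omega)$.
\end{proof}

\subsection{The thermodynamic limit}\label{sec:limit}
Assume $m_0>0$ and identify $\Lambda$ with a cube centered at the origin. For fixed $h\in(0,1]$, the probability measures $P_{h,L}$ on $\Z^d\times\R$ are tight. In space this follows from~\eqref{eq:sumrules}. In time it follows from Lemma~\ref{lem:time}, whose right-hand side is at most $C\omega$ for $\omega\leq1$. Moreover, $|h\partial_h\hP_{h,L}|\leq C$ by~\eqref{eq:exactflow} and Corollary~\ref{cor:LY}(c).

Every sequence of volumes thus has a subsequence along which $m_L(h)\to m(h)$ and $P_{h,L}\to P_h$ weakly, for all $h\in(0,1]$. We fix any such subsequence. The characteristic functions converge locally uniformly, and $m(h)\to m_0$ as $h\to0$. By~\eqref{eq:spectral} and~\eqref{eq:sumrules}, the measures $S_{k_L}$ have a weak limit $S_{h,k}$ if $k_L\to k$, and these two formulas remain valid in the limit. The Green function of the introduction is $G_h=m(h)\hP_h/h$.

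\section{Local equilibrium and the dependence on the field}\label{sec:flow}

The goal of this section is the following theorem. It does not use~\eqref{eq:compress} and has no exceptional set.

\begin{thm}\label{thm:flow}
Assume $m_0>0$. Then $\hP_h(k,\omega)\to0$ as $h\to0$ for every $k\in[-\pi,\pi]^d\setminus\{0\}$. Moreover, for every $r>0$,
\begin{equation}\label{eq:flow}
 \lim_{h\to0}\ \sup_{k,\omega}\ \bigg|\hP_{rh}(k,\omega)-\frac{r\hP_h(k,\omega)}{1+(r-1)\hP_h(k,\omega)}\bigg|=0 .
\end{equation}
\end{thm}

The map in~\eqref{eq:flow} divides $(1-\hP)/\hP$ by $r$. So the theorem says that the self-energy $1/G_h-h/m(h)$ is asymptotically independent of the field. In view of~\eqref{eq:exactflow}, we have to show $D\approx\hP^2$. This is the value of $D$ that one finds if the product $\langle a_X\rangle_s\langle a_X^*\rangle_s$ does not depend on $s$. We will bound this product from above for real $s$, and a closely related one for imaginary $s$.

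\subsection{Two systems with positive weights}
Let $s$ be real with $|s|\leq\pi/16$. \emph{System~I} is~\eqref{eq:Htau} with $u=v=s\theta$.

\emph{System~II} consists of two independent copies of the gas, with annihilation operators $a_x$ and $b_x$. We fix $\alpha\in[\pi/8,3\pi/8]$, put $\vartheta=\alpha+s\theta$, and give the two copies the opposite twists $\pm\vartheta$:
\[
 H^{(a)}+H^{(b)}-h\sum_x\big(\ue^{\ui\vartheta}a_x^*+\ue^{-\ui\vartheta}b_x^*+\mathrm{h.c.}\big).
\]
At each site we introduce new bosons by $a=(c_1+\ui c_2)/\sqrt2$ and $b=(c_1-\ui c_2)/\sqrt2$. The hopping keeps its form. With $n=c_1^*c_1+c_2^*c_2$ we have
\begin{align*}
 a^{*2}a^2+b^{*2}b^2&=n(n-1)-\tfrac12(c_1^{*2}+c_2^{*2})(c_1^2+c_2^2),\\
 \ue^{\ui\vartheta}a^*+\ue^{-\ui\vartheta}b^*&=\sqrt2\,(\cos\vartheta\,c_1^*+\sin\vartheta\,c_2^*).
\end{align*}
Since $\vartheta\in[\pi/16,7\pi/16]$, all off-diagonal entries of the Hamiltonian are nonpositive in the occupation number basis of $c_1$ and $c_2$. At $s=0$ its ground state is $\ue^{\ui\alpha N}\Psi\otimes\ue^{-\ui\alpha N}\Psi$, which is strictly positive in this basis by the Perron--Frobenius theorem.

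We treat both systems at once and denote configurations of occupation numbers by $\eta$. The Hamiltonian is $W-M_\tau$, where $W$ is a sum of diagonal on-site terms and $M_\tau(\eta,\eta')\geq0$ is off-diagonal. The nonzero entries of $M_\tau$ belong to two kinds of moves. \emph{Source moves} add or remove a particle and have a prefactor of order $h$. \emph{Bulk moves} are the hops and, in System~II, the conversions of two particles at one site from one species to the other. Their amplitudes are symmetric and independent of $h$ and $\tau$.

Two configurations in a box are called \emph{equivalent} if they have the same total particle number and, in System~II, the same parity of the number of $c_2$-particles. Because $U>0$, equivalent configurations are connected by bulk moves inside the box. A polynomial in the creation and annihilation operators of a box is \emph{neutral} if it connects only equivalent configurations.

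Let $\Psi_0$ and $E_0$ be the ground state and its energy at $s=0$, and $M^0$ the corresponding matrix of moves. Let $\psi_\tau^-$ and $\psi_\tau^+$ be obtained by evolving $\Psi_0$ to time $\tau$ from the past and, with the transposed Hamiltonian, from the future. These vectors are strictly positive, and we normalize them by $\langle\psi_\tau^+,\psi_\tau^-\rangle=1$. For a local operator $O$ with translates $O_x$ we set
\[
 [O]_X=\langle\psi_\tau^+,O_x\psi_\tau^-\rangle,\qquad\varphi_\tau(\eta)=\sqrt{\psi_\tau^+(\eta)\psi_\tau^-(\eta)} .
\]
The functional $[\,\cdot\,]_X$ need not be positive on operators of the form $A^*A$. The next proposition shows that on neutral operators it is close to a true state, and that this state has minimal energy.

\begin{prop}\label{prop:LE}
Consider System~I or~II along a sequence with $h\to0$ and $L\to\infty$, where $\theta$ and $\cT$ may vary.
\begin{enumerate}[label=\textnormal{(\alph*)}]
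\item For every neutral polynomial $O$ we have $\av\big|[O]_X-\langle\varphi_\tau,O_x\varphi_\tau\rangle\big|\to0$.
\item Along a subsequence, the states $O\mapsto\av\langle\varphi_\tau,O_x\varphi_\tau\rangle$ converge on all local polynomials. The restriction of the limit to each copy of the gas satisfies the hypotheses of Lemma~\ref{lem:max}.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:moments} and the Cauchy--Schwarz inequality, $\langle O\rangle\leq C_n$ for monomials with $n$ factors located at no more than two times. By Corollary~\ref{cor:LY}(b), the same bound holds in System~I. It also holds for monomials in $c_1,c_2$ in System~II, because their expectations are linear combinations of products of single-copy expectations. We call this the a priori bound.

\emph{Step 1: entropy.} The expansion of $Z$ in powers of $M_\tau$ defines a probability measure $\mathbb P$ on piecewise constant paths $(\eta_\tau)_{0\leq\tau\leq\cT}$. Let $\mathbb P_0$ be the same measure at $s=0$. Then $\ud\mathbb P/\ud\mathbb P_0=\ue^{Y}/\mathbb E_0\ue^{Y}$, where $|Y|$ is at most $C$ times the number of source moves. By the a priori bound, this number has expectation at most $Ch|\Lambda|\cT$ under both measures. Jensen's inequality bounds the relative entropy:
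\[
 \operatorname{Ent}(\mathbb P|\mathbb P_0)\leq\mathbb EY-\mathbb E_0Y\leq Ch|\Lambda|\cT .
\]

Both measures are Markov. Under $\mathbb P$ the law of $\eta_\tau$ is $\varphi_\tau^2$, and jumps $\eta'\to\eta$ occur with intensity $q=\psi^+(\eta)M_\tau(\eta,\eta')\psi^-(\eta')$. The ratios of the jump rates of $\mathbb P_0$ to those of $\mathbb P$ are, forward and backward in time,
\[
 \ue^{\sigma_+}=\frac{M^0(\eta,\eta')}{M_\tau(\eta,\eta')}\,\frac{\Psi_0(\eta)\psi^+(\eta')}{\Psi_0(\eta')\psi^+(\eta)},
 \qquad
 \ue^{\sigma_-}=\frac{M^0(\eta,\eta')}{M_\tau(\eta,\eta')}\,\frac{\Psi_0(\eta')\psi^-(\eta)}{\Psi_0(\eta)\psi^-(\eta')} .
\]
We apply the formula for the relative entropy of two jump processes in both directions of time and drop the entropy of the initial laws. This gives
\begin{equation}\label{eq:entropy}
 \frac1{|\Lambda|\cT}\int_0^\cT\sum_{\eta,\eta'}q\,\big(\ue^{\sigma_\pm}-1-\sigma_\pm\big)\ud\tau\leq Ch .
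\end{equation}

The eigenvalue equation $(W-E_0)\Psi_0=M^0\Psi_0$ implies
\[
 \langle\psi^+,(W-M_\tau-E_0)\psi^-\rangle=\sum_{\eta,\eta'}q\,(\ue^{\sigma_-}-1).
\]
We have $\sum q\leq C|\Lambda|$, and $|\ue^\sigma-1|\leq\delta+C_\delta(\ue^\sigma-1-\sigma)$ for every $\delta>0$. Thus~\eqref{eq:entropy} yields
\begin{equation}\label{eq:energy}
 \frac1{|\Lambda|\cT}\int_0^\cT\langle\psi_\tau^+,(W-M_\tau-E_0)\psi_\tau^-\rangle\,\ud\tau\longrightarrow0 .
\end{equation}

\emph{Step 2: inserting a move.} Fix a box $B$. We write $\eta=(\zeta,\bar\eta)$, where $\zeta$ is the configuration in $x+B$ and $\bar\eta$ the one outside. For equivalent $\zeta,\zeta'$ let $w_{\zeta\zeta'}$ be the measure on triples $(x,\tau,\bar\eta)$ with density
\[
 (|\Lambda|\cT)^{-1}\psi_\tau^+(\zeta,\bar\eta)\,\psi_\tau^-(\zeta',\bar\eta).
\]
The matrix of $|\zeta\rangle\langle\zeta'|$ is dominated entry by entry by that of a monomial. So these measures have bounded mass. Here and in Step~3, constants may depend on $B$ and on the fixed configurations in it.

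Suppose that $\zeta''$ arises from $\zeta'$ by one bulk move. We claim that for all measurable sets $A$ and $0<\eps\leq1$,
\begin{equation}\label{eq:contiguity}
 w_{\zeta\zeta'}(A)\leq C\eps+C\eps^{-1}w_{\zeta\zeta''}(A).
\end{equation}
To see this, split $\psi_\tau^-(\zeta',\bar\eta)$ according to whether the path makes a move that touches $x+B$ during $[\tau-\eps,\tau]$. The contribution of the paths that do is bounded by the integral, over $\tau'\in[\tau-\eps,\tau]$, of the expectation of $|\zeta\rangle\langle\zeta'|$ at time $\tau$ times the terms of $M_{\tau'}$ that touch $x+B$. By the a priori bound this is at most $C\eps$. In any other path we may insert the move $\zeta'\to\zeta''$ at any time of the interval. Since $W$ is a sum of on-site terms, this multiplies the weight by at least $1/C$. The insertion is injective and produces paths that end in $(\zeta'',\bar\eta)$. Integrating over its time proves~\eqref{eq:contiguity}.

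The same argument on $[\tau,\tau+\eps]$ applies to the first index. Consequently, if a sequence of sets has measure tending to zero under one of the $w_{\zeta\zeta'}$, then this is so under all of them with indices in the same equivalence class.

\emph{Step 3: symmetry.} Let $\varrho=\psi^-/\psi^+$. Then
\[
 \frac{\ud w_{\zeta'\zeta}}{\ud w_{\zeta\zeta'}}=\frac{\varrho(\zeta,\bar\eta)}{\varrho(\zeta',\bar\eta)} .
\]
If $\zeta$ and $\zeta'$ differ by one bulk move, this ratio equals $\ue^{\sigma_++\sigma_-}$. By~\eqref{eq:entropy} it tends to one in $w_{\zeta\zeta'}$-measure. By Step~2 it does so with respect to all measures of the class. The ratio is multiplicative along chains of moves, so the same holds for any two equivalent configurations. Hence $w_{\zeta\zeta'}-w_{\zeta'\zeta}\to0$ in total variation. The density of $\langle\varphi_\tau,|\zeta\rangle\langle\zeta'|\varphi_\tau\rangle$ is the geometric mean of the densities of these two measures. This proves (a) for $O=|\zeta\rangle\langle\zeta'|$.

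For a neutral monomial $O$, the configurations with more than $n$ particles in the box contribute at most $C/n$ to $[O]_X$ and to $[O^*]_X$, by the a priori bound. By the inequality of arithmetic and geometric means, the same is true of $\langle\varphi_\tau,O_x\varphi_\tau\rangle$. Letting $n\to\infty$ completes the proof of (a).

The averaged states in (b) are translation invariant. They agree with $\av[\,\cdot\,]_X$ on diagonal operators, so all moments of the local particle number are bounded. This gives a convergent subsequence with a locally normal limit. The energy density is a neutral polynomial up to source terms of order $h$. By (a) and~\eqref{eq:energy}, its limit is $e(\mu,0)$ in System~I and $2e(\mu,0)$ in System~II. In the second case each copy has energy density at least $e(\mu,0)$, so both have exactly this value.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flow}}

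The main step is the following lemma.

\begin{lm}\label{lem:rigid}
Assume $m_0>0$. Consider a sequence of parameters $(h,L,k,\omega)$ with $\omega\neq0$, $h\to0$, $L\to\infty$, $\liminf m_L(h)\geq m_0$ and $k\to k_\infty\in[-\pi,\pi]^d$. Set $\chi=1$ if $k_\infty=0$ and $\chi=0$ otherwise. Then
\[
 h\partial_h\hP-\hP+\chi\hP^2\longrightarrow0 .
\]
\end{lm}

\begin{proof}
By~\eqref{eq:mlimits} and monotonicity, both $m_L(h)$ and $m_L(2h)$ tend to $m_0$. Together with Corollary~\ref{cor:LY}(c) this gives $h\partial_hm/m\to0$. By~\eqref{eq:exactflow} it remains to show $D-\chi\hP^2\to0$, and it is enough to do so along a subsequence of any given subsequence.

Take $\theta=\cos(k\cdot x+\omega\tau)$, with $\cT$ growing so fast that the errors in the averages below tend to zero. Write $\Phi$ for the translate of $\Phi_R$ to the space-time point $X$, and define
\[
 F_1(s)=\tfrac12\av\log\big(\langle\Phi^2\rangle_s\langle\Phi^{*2}\rangle_s\big),\quad
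 F_2(s)=\av\log\big(\langle\Phi\rangle_s\langle\Phi^*\rangle_s\big),\quad
 F_3(s)=\log\av\big(\langle\Phi\rangle_s\langle\Phi^*\rangle_s\big).
\]
By Corollary~\ref{cor:LY}(b), there is a constant $s_0\leq\pi/16$ such that for complex $|s|<s_0$ each of the four expectations differs from its positive value at $s=0$ by a relative error of at most $1/10$. The functions $F_j-F_j(0)$ are therefore holomorphic and uniformly bounded on this disc. They are real on the real axis.

\emph{The value at zero.} We apply Proposition~\ref{prop:LE} with $s=0$ and Lemma~\ref{lem:max}. Along a subsequence,
\[
 |\langle\Phi^2\rangle-m^2|^2\leq C\|(\Phi_R-m)\Psi\|^2=C\big(\langle\Phi^*\Phi\rangle-m^2\big)
\]
tends to zero if we take the limit along the sequence and then let $R\to\infty$. By Montel's theorem and a diagonal argument, we may assume that the $F_j$ converge in the same iterated limit, with $R$ running through a subsequence. The limits $f_j$ are holomorphic and satisfy $f_j(0)=\log m_0^2$.

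\emph{Real $s$.} Corollary~\ref{cor:LY}(a) gives $F_1\leq F_2$, and Jensen's inequality gives $F_2\leq F_3$. Again by Corollary~\ref{cor:LY}(a), we have $F_3\leq\log\av\langle\Phi^*\Phi\rangle_s$. Proposition~\ref{prop:LE} for System~I and Lemma~\ref{lem:max} now show
\begin{equation}\label{eq:real}
 f_1(s)\leq f_2(s)\leq f_3(s)\leq\log m_0^2 .
\end{equation}

\emph{Imaginary $s$.} Let $s$ be real. In System~II consider
\[
 O=(\Phi_a^2+\Phi_b^2)^*(\Phi_a^2+\Phi_b^2)\geq0,
\]
where the subscript indicates the species. Since $\Phi_a^2+\Phi_b^2=\Phi_{c_1}^2-\Phi_{c_2}^2$, this polynomial is neutral. The expectation of a monomial in the copy $b$ is the complex conjugate of that in the copy $a$. Therefore
\[
 \tfrac12[O]_X=\Re\langle\Phi^{*2}\Phi^2\rangle_{\ui s}+\Re\Big(\ue^{-4\ui\alpha}\langle\Phi^{*2}\rangle_{\ui s}\overline{\langle\Phi^2\rangle_{\ui s}}\Big).
\]
By Proposition~\ref{prop:LE}(a), the average of the negative part of this expression tends to zero for each fixed $\alpha$. As $\alpha$ runs through $[\pi/8,3\pi/8]$, the factor $\ue^{-4\ui\alpha}$ covers the left half of the unit circle. The product that it multiplies is bounded and has positive real part. So for each $X$ some $\alpha$ makes the last term equal to minus the modulus of that product. Using finer and finer finite sets of angles, we obtain
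\[
 \av\big|\langle\Phi^2\rangle_{\ui s}\langle\Phi^{*2}\rangle_{\ui s}\big|
 \leq\av\Re\langle\Phi^{*2}\Phi^2\rangle_{\ui s}+o(1)
 =\tfrac12\av\big[\Phi_a^{*2}\Phi_a^2+\Phi_b^{*2}\Phi_b^2\big]_X+o(1).
\]
The last polynomial is neutral too, because the exchange of $a$ and $b$ is the map $c_2\mapsto-c_2$. Proposition~\ref{prop:LE}, Lemma~\ref{lem:max} and Jensen's inequality give
\begin{equation}\label{eq:imag}
 \Re f_1(\ui s)\leq\log m_0^2 .
\end{equation}

\emph{Conclusion.} Equality holds in~\eqref{eq:real} and~\eqref{eq:imag} at $s=0$. Hence
\[
 0\leq f_1''(0)\leq f_2''(0)\leq f_3''(0)\leq0,
\]
and all three second derivatives vanish. Let $\chi_R(k)=|R^{-d}\sum_{y\in\{1,\dots,R\}^d}\ue^{\ui k\cdot y}|^2$. From~\eqref{eq:firstorder} we compute
\[
 F_2''(0)=D-\chi_R(k)\,|\widehat Q|^2+o(1),\qquad
 F_3''(0)=D-\chi_R(k)\Re(\widehat Q^2)+o(1).
\]
The mean of these two expressions is $D-\chi_R(k)\hP^2+o(1)$. Since $\chi_R(k_\infty)\to\chi$ as $R\to\infty$, the claim follows.
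\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $\eps>0$. By Lemma~\ref{lem:rigid} and compactness, there are $k_0>0$ and $\delta>0$ with the following property. If $h\leq\delta$, $L\geq1/\delta$ and $m_L(h)\geq m_0-\delta$, then for all $\omega\neq0$
\[
 |h\partial_h\hP-\hP(1-\hP)|\leq\eps\quad\text{if }|k|\leq k_0,\qquad
 |h\partial_h\hP-\hP|\leq\eps\quad\text{if }|k|\geq k_0 .
\]
Here $k_0$ can be taken as small as we like, at the expense of $\delta$. By~\eqref{eq:mlimits} and monotonicity, the conditions hold for large $L$ on any compact interval of fields in $(0,\delta]$. We integrate in $\log h$ and let $L\to\infty$.

For $|k|\leq k_0$, Gr\"onwall's inequality bounds the difference in~\eqref{eq:flow} by $C_r\eps$ once $h$ is small. For $|k|\geq k_0$ we obtain $\hP_h\leq h/\delta+\eps$, so both terms in~\eqref{eq:flow} are at most $C_r\eps$ for small $h$. The bounds extend to $\omega=0$ by continuity. Since $\eps$ and $k_0$ can be arbitrarily small, both claims follow.
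\end{proof}

\section{The Goldstone mode}\label{sec:main}

We now identify the scaling limit. For small $h$, let $\kappa=\kappa(h)$ and $\Delta=\Delta(h)$ be the smallest positive numbers with
\[
 \hP_h(\kappa e_1,0)=\tfrac12,\qquad\hP_h(0,\Delta)=\tfrac12 .
\]
They exist by Theorem~\ref{thm:flow} and by~\eqref{eq:spectral}, \eqref{eq:sumrules}. We put
\[
 c=c(h)=\Delta/\kappa,\qquad E_k=\sqrt{\Delta^2+c^2|k|^2} .
\]
For real $f\in C_c(\R^{d+1})$, the rescaled phase field is
\[
 p_h(f)=\Big(\frac{h\kappa^d\Delta}{m(h)}\Big)^{1/2}\int f(\kappa x,\Delta\tau)\,p_X\,\ud X .
\]
A measurable set $\mathcal H\subset(0,1]$ has \emph{logarithmic density one} if $|\log\eps|^{-1}\int_{\mathcal H\cap[\eps,1]}\ud h/h\to1$ as $\eps\to0$. The following theorem is our main result.

\begin{thm}\label{thm:main}
Let $d\geq2$ and $U>0$, and assume that the gas is condensed and has finite compressibility. Then, as $h\to0$,
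\begin{equation}\label{eq:scales}
 C^{-1}\sqrt h\leq\Delta(h)\leq C\sqrt h,\qquad h^{o(1)}\leq c(h)\leq C .
\end{equation}
There is a set $\mathcal H$ of logarithmic density one such that the following holds for every $K>0$ as $h\to0$ in $\mathcal H$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Uniformly for $|\omega|\leq K\Delta$ and $c|k|\leq K\Delta$,
\[
 G_h(k,\omega)=(1+o(1))\,\frac{m_0\Delta^2/h}{\omega^2+E_k^2} .
\]
\item Uniformly for $c|k|\leq K\Delta$ and $|t|\leq K/\Delta$, the real-time correlation function satisfies
\[
 \int\ue^{-\ui\lambda t}S_{h,k}(\ud\lambda)=(1+o(1))\,\frac{m_0\Delta^2}{2hE_k}\,\ue^{-\ui E_kt}.
\]
For every $\eps>0$, the fraction of the mass of $S_{h,k}$ outside $[(1-\eps)E_k,(1+\eps)E_k]$ tends to zero.
\item The time-ordered moments of $p_h(f)$, with $L\to\infty$ taken first, converge to those of a centered Gaussian variable with variance $\langle f,(1-\nabla^2)^{-1}f\rangle_{L^2(\R^{d+1})}$.
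\end{enumerate}
\end{thm}

In (c), any limit point as $L\to\infty$ may be used for the higher moments.

\begin{rmk}
Since $K$ is arbitrary, (a) and (b) also hold with some $K=K(h)\to\infty$. In the range $\Delta\ll c|k|\leq K(h)\Delta$ they describe a phonon with linear dispersion and with spectral weight proportional to $1/|k|$, as predicted in~\cite{GN}.
\end{rmk}

\begin{rmk}
We expect that the exceptional set is not needed and that $c(h)$ has a positive limit. Our proof does not give this, because we have no rate in Theorem~\ref{thm:flow}. Its errors tend to zero on each scale of $h$, but we cannot sum them over all scales.
\end{rmk}

We prepare the proof by two lemmas, both under the hypotheses of the theorem. Let $e_1,\dots,e_{d+1}$ be the unit vectors in the space of pairs $(k,\omega)$, and write $\kappa_j=\kappa$ for $j\leq d$ and $\kappa_{d+1}=\Delta$. By symmetry, $\kappa_j$ is the smallest positive number with $\hP_h(\kappa_je_j)=1/2$. Since $P_h$ is a symmetric probability measure and $1-\cos nx\leq n^2(1-\cos x)$, we have
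\begin{equation}\label{eq:subquadratic}
 1-\hP_h(nz)\leq n^2\big(1-\hP_h(z)\big),\qquad z\in\R^{d+1},\ n\in\N .
\end{equation}

\begin{lm}\label{lem:scales}
For small $h$ we have $\kappa_j(h)\geq\sqrt h/C$. If $n\in\N$ and $r>n^2$, then
\begin{equation}\label{eq:spread}
 \kappa_j(h/r)\leq\kappa_j(h)/n
\end{equation}
for all sufficiently small $h$. Moreover, \eqref{eq:scales} holds.
\end{lm}

\begin{proof}
The bounds $\kappa\geq\sqrt h/C$ and $\Delta\leq C\sqrt h$ follow from~\eqref{eq:spectral} and~\eqref{eq:sumrules}. For the lower bound on $\Delta$ we use Lemma~\ref{lem:time}. By concavity, $e(\mu,h)\leq e(\mu,0)-2hm_0$. For $h\leq h_1$, concavity also gives
\[
 \frac{e(\mu',0)-e(\mu',h)}h\leq\frac{e(\mu',0)-e(\mu',h_1)}{h_1}.
\]
Letting first $\mu'\to\mu$ and then $h_1\to0$, we see that $e(\mu',h)\geq e(\mu',0)-2hm_0-o(h)$ as $(\mu',h)\to(\mu,0)$. Lemma~\ref{lem:time} with $\omega=\Delta$ and~\eqref{eq:compress} now yield $hm_0/8\leq C\Delta^2+o(h)$. Thus $\Delta\geq\sqrt h/C$.

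To prove~\eqref{eq:spread}, let $z=\kappa_j(h)e_j$ and fix a large number $b$. Theorem~\ref{thm:flow} gives $1-\hP_{bh}(z)=1/(b+1)+o(1)$. By~\eqref{eq:subquadratic},
\[
 1-\hP_{bh}(z/n)\geq\frac1{n^2(b+1)}-o(1).
\]
We apply Theorem~\ref{thm:flow} again to pass from $bh$ to $h/r$. The map in~\eqref{eq:flow} multiplies $(1-\hP)/\hP$ by $br$, and $br>n^2(b+1)$ if $b$ is large. Hence $\hP_{h/r}(z/n)<1/2$ for small $h$, which proves~\eqref{eq:spread}.

Finally, we iterate~\eqref{eq:spread} with $n=2$ and $r$ close to $4$, starting from $\kappa\leq\pi$. This gives $\kappa\leq h^{1/2-o(1)}$ and completes the proof of~\eqref{eq:scales}.
\end{proof}

The first bound of Lemma~\ref{lem:scales} forces~\eqref{eq:spread} to be almost an equality on most scales. We use this in the following form.

\begin{lm}\label{lem:most}
There is a set $\mathcal H$ of logarithmic density one such that, as $h\to0$ in $\mathcal H$,
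\begin{equation}\label{eq:most}
 1-\hP_h(q\kappa_je_j)\leq q^2+o(1),\qquad j=1,\dots,d+1,
\end{equation}
locally uniformly in $q\in\R$.
\end{lm}

\begin{proof}
Fix $j$, numbers $0<\eps<\delta<1$ and an integer $n\geq1/\delta$, and let $r=n^2\ue^\eps$. For $h=\ue^{-t}$ set $y(t)=\log(h/\kappa_j(h)^2)$. By Lemma~\ref{lem:scales}, for $t\geq t_0$ this function is bounded above and locally bounded below, and
\[
 y(t+\log r)-y(t)+\eps\geq0 .
\]
The integral of the left-hand side over $[t_0,t_1]$ telescopes and is at most $\eps t_1+O(1)$. So the set of $t$ with $y(t+\log r)-y(t)>\delta$ has upper density at most $\eps/\delta$.

For $t$ outside this set, $\kappa_j(h/r)\geq\ue^{-\delta}\kappa_j(h)/n$. Then $\hP_{h/r}(se_j)\geq1/2$ for all $|s|\leq\ue^{-\delta}\kappa_j(h)/n$. For these $s$ and large $t$, Theorem~\ref{thm:flow} gives
\[
 1-\hP_h(se_j)\leq\frac1{r+1}+o(1)\leq\frac1{n^2}.
\]
Given $q\neq0$, we apply~\eqref{eq:subquadratic} with the integer $\lceil n\ue^\delta|q|\rceil$ and obtain
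\begin{equation}\label{eq:delta}
 1-\hP_h(q\kappa_je_j)\leq(\ue^\delta|q|+\delta)^2\qquad\text{for all }q\in\R .
\end{equation}
This statement does not involve $\eps$. The set of $t$ for which it fails thus has density zero. By a diagonal argument, there is a single set of density zero that contains each of these sets, for $\delta=1/2,1/3,\dots$ and all $j$, up to a bounded part. We take $\mathcal H$ to be the image of its complement under $t\mapsto\ue^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Consider the characteristic functions $(q,w)\mapsto\hP_h(\kappa q,\Delta w)$ on $\R^{d+1}$. By Lemma~\ref{lem:most}, the corresponding probability measures are tight as $h\to0$ in $\mathcal H$. Let $g$ be any locally uniform limit point. It satisfies $0\leq g\leq1$, $g(e_j)=1/2$ and $1-g(qe_j)\leq q^2$. We set $\psi=1/g-1\in[0,\infty]$ and have to show $\psi(z)=|z|^2$.

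By Theorem~\ref{thm:flow}, the characteristic functions $\hP_{rh}(\kappa(h)q,\Delta(h)w)$ converge to $r/(r+\psi)$. This function is therefore positive definite for every $r>0$. It follows that
\[
 r\Big(1-\frac r{r+\psi}\Big)
\]
is negative definite, and it increases to $\psi$ as $r\to\infty$. Square roots of real negative definite functions are subadditive, and $\psi$ is finite near the origin. So $\psi$ is finite everywhere. It is thus a continuous, real, negative definite function with $\psi(0)=0$. The L\'evy--Khintchine formula~\cite{BF} states that such a function has the form
\[
 \psi(z)=z\cdot Az+\int(1-\cos z\cdot X)\,\nu(\ud X),
\]
with a symmetric matrix $A\geq0$ and a positive measure $\nu$ on $\R^{d+1}\setminus\{0\}$. By Fatou's lemma,
\[
 A_{jj}+\frac12\int X_j^2\,\nu(\ud X)\leq\liminf_{q\to0}\frac{\psi(qe_j)}{q^2}\leq1=\psi(e_j)=A_{jj}+\int(1-\cos X_j)\,\nu(\ud X).
\]
Since $1-\cos x<x^2/2$ for $x\neq0$, we have $X_j=0$ $\nu$-almost everywhere. This holds for every $j$, so $\nu=0$ and $A_{jj}=1$. The reflection symmetries make $A$ diagonal. We have shown
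\begin{equation}\label{eq:limit}
 \hP_h(\kappa q,\Delta w)\longrightarrow\frac1{1+|q|^2+w^2}
\end{equation}
locally uniformly as $h\to0$ in $\mathcal H$. Since $m(h)\to m_0$, this is (a).

(b) It suffices to consider sequences with $k/\kappa\to q$. Let $\sigma_h$ be the image of the measure $2h\,m(h)^{-1}\lambda^{-1}S_{h,k}(\ud\lambda)$ under $\lambda\mapsto\lambda/\Delta$. By~\eqref{eq:spectral}, \eqref{eq:sumrules} and~\eqref{eq:scales}, it has mass $\hP_h(k,0)$ and satisfies
\[
 \int\frac{\lambda^2}{\lambda^2+w^2}\,\sigma_h(\ud\lambda)=\hP_h(k,\Delta w),\qquad
 \int\lambda^2\,\sigma_h(\ud\lambda)\leq\frac{Ch}{\Delta^2}\leq C .
\]
By~\eqref{eq:limit} and the uniqueness of the Stieltjes transform, $\sigma_h$ converges weakly to the point mass at $\sqrt{1+|q|^2}$ with weight $(1+|q|^2)^{-1}$. The second moments are bounded, so $\lambda\sigma_h(\ud\lambda)$ converges weakly as well. The rescaled $S_{h,k}$ is $m(h)\Delta/(2h)$ times the latter measure. This proves both claims in (b).

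(c) The mean of $p_h(f)$ is zero. Its variance converges to the stated value by~\eqref{eq:limit} and $\kappa\to0$. For the higher cumulants we use a standard Lee--Yang argument~\cite{IS}. Let $b(X)=f(\kappa x,\Delta\tau)$ and choose the source by
\[
 \ue^u=1+\ui sb,\qquad\ue^{-v}=1-\ui sb .
\]
Then $Z$ is the generating function of the time-ordered moments of $\sqrt2\,h\int b\,p_X\ud X$. By Corollary~\ref{cor:LY}(b), $|\partial_s\log Z|\leq Chm\int|b|\,\ud X$ for $|s|\,\|f\|_\infty\leq1/2$. Cauchy's estimates bound the $n$-th cumulant of $p_h(f)$ by
\[
 C_{n,f}\Big(\frac{h}{\kappa^d\Delta}\Big)^{1-n/2},
\]
uniformly for large $L$. By~\eqref{eq:scales} we have $h/(\kappa^d\Delta)=h^{(1-d)/2+o(1)}$, which tends to infinity because $d\geq2$. So all cumulants of order $n\geq3$ vanish in the limit.
\end{proof}

\end{document}
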